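\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Sharp Asymptotics for Maximal Steiner Trees\\ in the Stochastic Mean-Field Model of Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights of mean one. Let $W_{k,l}$ be the weight of the Steiner tree on $k$ typical and $l$ worst case vertices. Davidson and Ganesh proved that $nW_{k,l}$ is asymptotic to $(k+2l-1)\log n$ when $k$ and $l$ are fixed. We determine $nW_{k,l}$ up to an error $o(k+l)$ whenever $k+l$ tends to infinity and is $o(n)$. For instance,
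$nW_{0,l}=(2l-1)\log(n/l)-(2l-4)\log\log(n/l)+(2.2219\ldots+o(1))\,l$,
where the constant comes from a Bessel function. For fixed $k$ and $l$ we find the limiting distribution of $nW_{k,l}$ after centring. This extends the theorem of Bhamidi and van der Hofstad on the diameter to any number of vertices.
\end{abstract}

\section{Introduction}

The stochastic mean-field model of distance is the complete graph with independent exponential edge weights. Several of its classical optimisation problems are understood precisely. Frieze~\cite{Fr} proved that the weight of the minimum spanning tree tends to $\zeta(3)$. Janson~\cite{Ja99} found the asymptotics of typical distances, of the flooding time and of the diameter, together with limit laws for the first two. Bhamidi and van der Hofstad~\cite{BH} later obtained the limit law of the diameter. This paper concerns the analogue of the diameter for more than two vertices.

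Let $G$ be the complete graph on $V=\{v_1,\dots,v_n\}$, with independent $\mathrm{Exp}(1)$ weights $T_e$. For $S\subset V$, let $w(S)$ be the least weight of a tree containing $S$. Write $V_k=\{v_1,\dots,v_k\}$ and
\[
W_{k,l}=\max\{w(V_k\cup I): I\subset V\setminus V_k,\ |I|=l\},\qquad m=k+l .
\]
Thus $k$ of the $m$ terminals are typical, and $l$ are chosen to make the tree as heavy as possible. We write $o_p$ and $O_p$ for orders in probability, and w.h.p.\ for ``with probability tending to one''. The first-order behaviour is known in the following two cases.

\begin{theorem}[Bollob\'as, Gamarnik, Riordan and Sudakov \cite{BGRS}]\label{thm:BGRS}
If $2\le k=o(n)$, then $nW_{k,0}=(1+o_p(1))(k-1)\log(n/k)$.
\end{theorem}

\begin{theorem}[Davidson and Ganesh \cite{DG}]\label{thm:DG}
If $k\ge0$ and $l\ge1$ are fixed and $m\ge2$, then $nW_{k,l}=(k+2l-1+o_p(1))\log n$.
\end{theorem}

A refinement of Theorem~\ref{thm:BGRS} for typical terminals was announced in~\cite{Ga}; we have not seen its statement. For worst case terminals and $m\ge3$, we know of nothing sharper than Theorem~\ref{thm:DG}.

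We improve Theorem~\ref{thm:DG} in both range and precision. Let $J_0,J_1$ be the Bessel functions of the first kind, let $\lambda$ be the first positive zero of $J_0$, and put
\[
z_*=\lambda J_1(\lambda)=1.24845\ldots
\]
Let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm:grow}
Let $k=k(n)\ge0$ and $l=l(n)\ge1$, and suppose that $m\to\infty$ and $m=o(n)$. Then
\begin{align*}
nW_{k,l}={}&(m-1)\log\frac nm+l\log\frac nl-(2m-4)\log\log\frac nm\\
&+(1+\gamma+\log z_*)\,k+(2+\log z_*)\,l+o_p(m).
\end{align*}
\end{theorem}

For bounded $m$ the term of order one is random. Define $c_2,c_3,\dots$ by inverting a power series:
\begin{equation}\label{eq:c}
\xi=\sum_{j\ge1}c_{j+1}\frac{z^j}{j!}\quad\Longleftrightarrow\quad z=\sqrt{2\xi}\,J_1\bigl(\sqrt{2\xi}\bigr).
\end{equation}
Thus $c_2=1$, $c_3=1/2$ and $c_4=5/8$. Let $Y_1>Y_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{-y}\,dy$. Let $\Lambda_i$, for $i\ge1$, and $\Lambda_I$, for finite $I\subset\mathbb N$, be standard Gumbel variables, with distribution function $\exp(-e^{-y})$. All these objects are independent.

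\begin{theorem}\label{thm:law}
If $k\ge0$ and $l\ge1$ are fixed and $m\ge2$, then
\[
nW_{k,l}-(k+2l-1)\log n+(2m-4)\log\log n\ \stackrel{d}{\to}\ \Xi_{k,l}-\log c_m,
\]
where
\[
\Xi_{k,l}=\sum_{i=1}^k\Lambda_i+\sup_{I\subset\mathbb N,\ |I|=l}\Bigl(\sum_{i\in I}Y_i-\Lambda_I\Bigr)
\]
is almost surely finite.
\end{theorem}

For $m=2$ the $\log\log n$ term vanishes, and Theorem~\ref{thm:law} is due to Janson~\cite{Ja99} when $l=1$ and to Bhamidi and van der Hofstad~\cite{BH} when $l=2$. Whenever $l=1$, the supremum is itself standard Gumbel, so $\Xi_{k,1}$ is a sum of $m$ independent Gumbel variables.

Together, the two theorems cover every sequence with $2\le m=o(n)$. In particular, throughout this range,
\[
nW_{k,l}=(1+o_p(1))\bigl((m-1)\log(n/m)+l\log(n/l)\bigr).
\]
They do not determine $W_{k,l}$ when $m/n$ tends to a positive constant, and we leave that case open.

Our proofs use several earlier ideas. The role of nearly isolated vertices, and the device of shifting their edge weights, come from~\cite{Ja99}. The Poisson description of these vertices is in~\cite{BH}, and growing disjoint balls in turn is used in~\cite{BH,DG}. The series~\eqref{eq:c} is, after rescaling, the generating function of the genus zero Weil--Petersson volumes~\cite[(0.8)]{KMZ}. Budd and Curien~\cite{BC} obtain those volumes from polytopes attached to binary trees, in a computation close to our Lemma~\ref{lem:shape}(ii). The load recursion in Section~\ref{sec:shapes} resembles the one for parking on trees~\cite{GP}.

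\section{Proofs}

After some preparation on the shapes of trees, we prove the upper and lower bounds of Theorem~\ref{thm:grow}, and then Theorem~\ref{thm:law}.

From now on all weights are multiplied by $n$, so that they have mean $n$. The quantity $w(S)$ and the distance $d$ refer to these weights, and $W=nW_{k,l}$. We always assume $2\le m=o(n)$, and put
\begin{gather*}
L=\log(n/m),\qquad M=\gamma k+l\log(n/l)+l,\\
b(j)=(j-1)\log n-(2j-4)\log L-\log c_j .
\end{gather*}
By~\eqref{eq:casym} below and Stirling's formula, Theorem~\ref{thm:grow} says that
\begin{equation}\label{eq:goal}
W=b(m)+M+o_p(m).
\end{equation}
Passing to subsequences, we may assume that $l/m\to\phi\in[0,1]$, and that in each case distinction the same case holds for all $n$.

\subsection{Shapes}\label{sec:shapes}

A \emph{shape} $\sigma$ is a tree with $j\ge2$ labelled leaves whose other vertices are unlabelled and have degree three. We call its $2j-3$ edges \emph{arcs}. There are $(2j-5)!!\le 2^jj!$ shapes. For a set $A$ of leaves, let $\sigma[A]$ be the subtree spanning $A$. Given arc lengths $s=(s_e)$ with sum $j-1$, let $\slack(s)$ be the least of the numbers
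\[
s_e\quad(e\text{ an arc}),\qquad s(\sigma[A])-|A|+1\quad(2\le|A|<j).
\]
Let $Q_\sigma$ be the polytope $\{\slack\ge0\}$. Its volume is measured after omitting one coordinate, and equals one if $j=2$.

A \emph{pendant subtree} consists of an arc and everything on one side of it. The complement of $\sigma[A]$ is a disjoint union of pendant subtrees. So a vector $s\ge0$ with sum $j-1$ lies in $Q_\sigma$ exactly when every pendant subtree with $i$ leaves has length at most $i$. If $j\ge3$, the vector with entries $2/3$ on leaf arcs and $1/3$ elsewhere has slack at least $1/3$. Shrinking $Q_\sigma$ towards it gives
\begin{equation}\label{eq:shrink}
\vol\{\slack\ge\delta\}\ge(1-3\delta)^{2j-4}\vol Q_\sigma\qquad(0\le\delta\le1/3).
\end{equation}

Now root $\sigma$ at leaf $j$, and let $s\ge0$ be arbitrary. We pass a \emph{load} $u\in[0,1]$ up towards the root. At each other leaf $u=1$. An arc $e$ turns $u$ into $(u-s_e)_+$, with \emph{shortfall} $(s_e-u)_+$. A branch point turns incoming loads $u_1,u_2$ into $\min(1,u_1+u_2)$, with \emph{spill} $(u_1+u_2-1)_+$. Let $D_+$ be the total shortfall, $D_-$ the total spill, and $D=D_++D_-$. Then
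\begin{equation}\label{eq:balance}
\sum_es_e=j-1-u_{\rm root}+D_+-D_- .
\end{equation}
Let $D^\circ\le D$ be the value of $D$ when the root arc is given length zero.

The \emph{rank} of a subgraph, relative to a set of marked points, is the number of marked points minus the number of components containing them. An isolated marked point counts as a component. In a shape, the marked points are the leaves.

\begin{lemma}\label{lem:shape}
\begin{enumerate}[(i)]
\item Increasing one arc length by $t$ increases $D$ and $D^\circ$ by at most $t$. Also, some set $F$ of arcs satisfies $\rank(F)-s(F)\ge D_-$.
\item We have $\sum_\sigma\vol Q_\sigma=c_j$, the sum being over shapes with $j$ leaves, and
\begin{equation}\label{eq:casym}
\log c_{j+1}=\log j!-j\log z_*+O(\log(j+1)).
\end{equation}
\item Let $0<\alpha\le1/10$ and $z_\alpha=e^{-4\alpha}z_*-5\alpha$. Integrating over the lengths of the non-root arcs,
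\[
\sum_\sigma\int e^{-D^\circ/\alpha}\,ds\le4\,(j-1)!\,z_\alpha^{1-j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lengthening an arc increases no load and no spill, so the first claim follows from~\eqref{eq:balance}.

For the second, consider a point $x$ with load $u$, and with total spill $D_x$ at or below it. We find two arc sets below $x$. The first has $\rank-s\ge D_x$. The second has $\rank-s\ge D_x+u$ when $x$ is counted as an extra marked point. At a leaf both are empty. Along an arc $e$, keep the first set. For the second, add $e$ to the old second set if $u>s_e$, and otherwise use the first set. At a branch point, take the union of the two second sets as the second set. For the first set, use this same union if there is a spill, since unmarking $x$ lowers the rank by at most one. If there is no spill, use the union of the two first sets.

(ii) The conditions on the two pendant subtrees of an arc say that the untruncated load is at most $1$ at its lower end and at least $0$ at its upper end. Hence $Q_\sigma=\{s\ge0:D=0,\ u_{\rm root}=0\}$. Let $g(u)$ be the density of $u_{\rm root}$ under Lebesgue measure on $\{D=0\}$, summed over shapes with weight $z^{j-1}/(j-1)!$. Decomposing at the top branch point gives
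\[
g(u)=z+\tfrac12\int_u^1(g*g)(t)\,dt,
\]
and this determines $g$ as a formal power series in $z$. The function
\[
G_\xi(u)=\frac{\sqrt{2\xi}\,J_1(\sqrt{2\xi}\,u)}{u}=\sum_{i\ge0}\frac{\xi\,(-\xi u^2/2)^i}{i!\,(i+1)!}
\]
has Laplace transform $\sqrt{p^2+2\xi}-p$. Therefore $G_\xi'=-\frac12G_\xi*G_\xi$ and $G_\xi(0)=\xi$. So $g=G_\xi$, where $G_\xi(1)=z$, and evaluating at $u=0$ gives~\eqref{eq:c}.

Write~\eqref{eq:c} as $\xi=z\varphi(\xi)$. Then $\varphi(\xi)=\prod_i(1-2\xi/\lambda_i^2)^{-1}$, where the $\lambda_i>\lambda$ are the positive zeros of $J_1$. So $\varphi$ has positive coefficients. Since $(xJ_1)'=xJ_0$, the function $\xi/\varphi(\xi)$ has a critical point at $\lambda^2/2$, inside the disc of convergence of $\varphi$, with value $z_*$. Under these conditions~\cite[Theorem VI.6]{FS} gives $c_{j+1}/j!\sim\text{const}\cdot j^{-3/2}z_*^{-j}$.

(iii) Put $\bar g(u)=e^{-4\alpha u}G_{\lambda^2/2}(u)$. On $[0,1]$ we have $0<\bar g\le3$ and
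\[
-\bar g'=\tfrac12\bar g*\bar g+4\alpha\bar g,\qquad \bar g(1)=e^{-4\alpha}z_* .
\]
Weight a shape by $z_\alpha^{j-1}/(j-1)!$, and its length vectors by $e^{-D/\alpha}\,ds$. Summing over shapes of bounded height, let $\nu$ be the resulting measure of $u_{\rm root}$. Let $\beta$ be the corresponding measure of the load at the lower end of the root arc, with that arc omitted. We show by induction on the height that $\nu\le\bar g(u)\,du+4\alpha\delta_0$ and that $\beta$ has mass at most $4$.

Given the bound on $\nu$, the next $\beta$ has an atom at $1$ of mass at most $z_\alpha+9\alpha/2\le\bar g(1)$. Its density on $(0,1)$ is at most $\frac12\bar g*\bar g+4\alpha\bar g=-\bar g'$, and its atom at $0$ has mass at most $8\alpha^2$. So $\beta([u,1])\le\bar g(u)$ for $u>0$, and $\beta([0,1])\le4$. The next $\nu$ has density $\beta([u,1])$, and an atom $\alpha\beta([0,1])$ at $0$. This closes the induction, and the bound on the mass of $\beta$ gives (iii).
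\end{proof}

An \emph{$A$-tree} is a tree containing the vertex set $A$ and having all its leaves in $A$. We represent it by a shape with leaf set $A$ and arc lengths $x_e\ge0$, as follows. Hang each non-leaf vertex of $A$ from its position by an arc of length zero. Suppress the vertices of degree two, and split vertices of degree above three using arcs of length zero.

\begin{lemma}\label{lem:first}
Let the vertices of a complete graph have masses $\pi_v\in[1,\kappa]$, with $\sum_v\pi_v^3\le(1+\eta)n$ and $\eta\ge0$. Let the edges $uv$ have independent exponential weights of rates $\pi_u\pi_v/n$. If $|A|=j\ge2$, the expected number of $A$-trees with a given shape and with arc lengths in $dx$ is at most
\[
(\kappa(1+\eta))^j\,n^{1-j}\prod_e\bigl(\kappa\,\delta_0(dx_e)+e^{(1+\eta)x_e}dx_e\bigr).
\]
\end{lemma}

\begin{proof}
A tree with $N$ vertices outside $A$ has $N+j-1$ edges. The joint density of their weights is at most $n^{-(N+j-1)}\prod_v\pi_v^{\deg v}$. Summing over the choice of a vertex outside $A$ of degree $i$ gives at most $(1+\eta)n\kappa^{(i-3)_+}$, and this vertex creates $(i-3)_+$ zero arcs. A vertex of $A$ of degree $i$ gives at most $\kappa^i$ and creates $i-1$ zero arcs. Finally, an arc of length $x$ with $i$ interior vertices contributes $((1+\eta)x)^i/i!\,dx$. Summing over $i$ gives the exponential.
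\end{proof}

\subsection{Upper Bound}

The idea is that a terminal influences the weight of the tree only through the time its ball takes to start growing. We call this its delay. We show that, for all sets $S$ at once, $w(S)$ is not much more than $b(m)$ plus the delays of the vertices of $S$.

Put $K=\lceil e^{\sqrt L}\rceil$. Let $B_v$ consist of the $K$ vertices nearest to $v$, including $v$, and let $\rho_v$ be its radius. The \emph{delay} of $v$ is $\tau_v=\rho_v-\log K$. Let $X_v$ be the least weight of an edge at $v$. A set is \emph{separated} if the balls of its members are disjoint.

To \emph{explore} a list $R$ of $r\le mL$ vertices, grow a ball of size $K$ about each member in turn. Each ball is grown in the graph from which the other members and the earlier balls have been deleted. Primes denote the resulting balls, radii, delays and distances, and $U$ denotes the set of vertices outside all these balls. The following facts come from the construction and from lack of memory.

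\begin{enumerate}[(E1)]
\item We have $\rho_v\le\rho_v'$. If $R$ is separated, the primed and unprimed objects coincide.
\item The times taken by the balls to grow from size $i$ to $i+1$ are independent exponentials, with rates between $(1-e^{-L/2})i$ and $i$. Thus $Z_v\le\rho'_v\le Z_v/(1-e^{-L/2})$, where the $Z_v$ are independent maxima of $K-1$ standard exponentials. In particular, $\tau'_v$ converges to a standard Gumbel variable, with its mean and variance, and
\[
\prob(\tau_v'>y)\le2\exp\bigl(-(1-e^{-L/2})y\bigr)\qquad(y\ge0).
\]
Also $\prob(\tau'_v>y)\sim e^{-y}$ when $y\to\infty$ with $y\le L^2$.
\item Given the exploration, the edges not inside a ball have weights $T_e=\theta_e+T_e^*$. Here the $\theta_e\ge0$ are known, and the $T_e^*$ are independent exponentials of mean $n$. Inside $U$ we have $\theta_e=0$. If $e$ joins $a\in B_v'$ to $U$, then $\theta_e=\rho_v'-d'(v,a)$.
\item Given the exploration of a pair $(u,v)$, the probability that $B_u$ meets $B_v$ is at most $K^2(\rho_u'+\rho_v')/n$. Indeed, if all edges between $B_u'$ and $B_v'$ are heavier than $\rho_u'+\rho_v'$, then $B_u=B_u'$ and $B_v=B_v'$.
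\end{enumerate}

Call $v$ \emph{fast} if $\tau_v\le2\log L$. Call a pair $u\ne v$ \emph{bad} if their balls meet and $\rho_u,\rho_v>0.9L$. Put $h=\lceil m/L^3\rceil$.

\begin{lemma}\label{lem:delay}
\begin{enumerate}[(i)]
\item If $m\to\infty$, then $\sum_{v\in V_k}\tau_v\le\gamma k+o_p(m)$ and
\[
\sum_{v\in V_k}\tau_v+\max_{|I|=l}\sum_{v\in I}\max(\tau_v,L)\le M+o_p(m).
\]
\item The sum of $\rho_u+\rho_v$ over all bad pairs has expectation at most $me^{-L/2}$ for large $n$.
\item If $m\le L^3$, then w.h.p.\ every vertex is within distance $L+4\log L$ of a fast vertex.
\item If $m>L^3$, then w.h.p.\ $V_{2h}$ contains a separated set of $h$ fast vertices. Both $w(V_{2h})$ and the sum of the $h$ largest distances to $V_{2h}$ are $o_p(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows by exploring $V_k$. For the second, fix $y\ge0$ and let $\Sigma=\sum_{v\in V}(\tau_v-L-y)_+$. By (E2), $\E\Sigma\sim me^{-y}$. Exploring pairs and using (E1) gives $\E\Sigma^2\le(1+o(1))(me^{-y})^2+O(m)$. So the maximum is at most
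\[
l(L+y)+\Sigma=l(L+y)+me^{-y}+o_p(m).
\]
Take $y=-\log\phi$ if $\phi>0$, and $y$ arbitrarily large if $\phi=0$.

(ii) By (E1), (E2) and (E4), the expectation is at most $n^2(K^2/n)e^{-1.7L}=mK^2e^{-0.7L}$.

(iii) Here $\log n\le L+3\log L$. Condition on the edges at $v$, and let $N$ be the number of them with weight at most $y=\log n+\log L$. Explore up to $\lfloor L\rfloor$ of their other endpoints in $G-v$. Facts (E1) and (E2) still apply. With $q=3/L^2$, the probability that none of these endpoints is fast is therefore at most
\[
\E q^N+q^{\lfloor L\rfloor}\le(1+o(1))e^{-y}+o(1/n)=o(1/n),
\]
because $N$ is binomial with mean $y+o(1)$ and $qy\to0$.

(iv) By (E2) and (E4), the expected number of members of $V_{2h}$ that are not fast, or whose ball meets that of another member, is $o(h)$. Theorem~\ref{thm:BGRS} gives $w(V_{2h})=O_p(hL)$. The $i$th largest distance to $V_{2h}$ has mean
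\[
\sum_{a=2h}^{n-i}\frac{n}{a(n-a)}\le\log\frac nh+\log\frac ni+2 .
\]
Summing over $i\le h$ gives $O(hL)$, and $hL=o(m)$.
\end{proof}

After exploring $R$, form a graph $\widehat G$ on $U\cup R$. Edges inside $U$ keep their weights. Join $v\in R$ to $u\in U$ by an edge of weight
\[
\min_{a\in B_v'}\bigl(d'(v,a)+T_{au}\bigr)-\tau_v' .
\]
By (E3), this is $\log K$ plus an exponential of rate $K/n$. Add heavier parallel edges so that the weights between each pair form a Poisson process. Its rate is $1/n$ on $(0,\infty)$ inside $U$, and $K/n$ on $(\log K,\infty)$ between $R$ and $U$.

Call a tree in $\widehat G$ \emph{good} if it has the following properties.
\begin{itemize}
\item Its leaves form a set $I\subset R$, of size $j$ say. Its other vertices lie in $U$ and have degree two or three.
\item It has at most $L^2$ edges, and its weight $x$ satisfies $|x-(j-1)L|\le\sqrt L$.
\item Its normalised arc lengths $(j-1)x_e/x$ have slack at least $L^{-1/4}$.
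\end{itemize}
Let $N_I$ be the least weight of a good tree with leaf set $I$, or $\infty$ if there is none. Then
\begin{equation}\label{eq:wN}
w(I)\le N_I+\sum_{v\in I}\tau_v' .
\end{equation}

\begin{lemma}\label{lem:good}
Let $2\le j\le L^{1/5}$ and $m/L^3\le r\le mL$. Let $\mathcal I$ be a family of $j$-subsets of $R$, and let $|x_I-(j-1)L|\le L^{1/3}$ for $I\in\mathcal I$. Conditionally on the exploration, and uniformly in all these data,
\[
\prob(N_I>x_I\text{ for all }I\in\mathcal I)=\exp\Bigl(-(1+o(1))\sum_{I\in\mathcal I}e^{x_I-b(j)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $X$ count the good trees with leaf set some $I\in\mathcal I$ and with weight at most $x_I$. We call these the counted trees.

\emph{The mean.} Each arc of a good tree has length at least $L^{3/4}/2$, which exceeds $\log K$. Count as in Lemma~\ref{lem:first}. An inner arc contributes $e^{x_e}dx_e/n$. A leaf arc contributes $Ke^{x_e-\log K}dx_e/n$, which is the same. (For $j=2$ the single arc contributes $(e^{x}-K^2)\,dx/n$.) Each branch point contributes $n$.

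Two restrictions remain, and each costs a factor $1-o(1)$. Given the lengths, the number of interior vertices of the arcs is Poisson with mean $O(L^{6/5})$, so the bound $L^2$ on the number of edges is harmless. Requiring distinct vertices of $U$ costs a factor no smaller than $(1-(rK+L^2)/n)^{L^2}$. By~\eqref{eq:shrink}, Lemma~\ref{lem:shape}(ii) and $jL^{-1/4}\to0$,
\[
\mu:=\E X\sim\sum_{I\in\mathcal I}n^{1-j}c_j\int_{(j-1)L-\sqrt L}^{x_I}e^x\Bigl(\frac x{j-1}\Bigr)^{2j-4}dx\sim\sum_{I\in\mathcal I}e^{x_I-b(j)}.
\]

\emph{Overlaps.} Add the edges of a counted tree $\cT$ to the Poisson process. Let $Y_\cT$ be the number of other counted trees $\cT'$ that share an edge with it. We claim that $\E Y_\cT=o(1)$ uniformly in $\cT$.

Let the shared edges form a forest $F$ with components $F_1,\dots,F_c$, where $F_i$ contains $j_i$ vertices of $R$. Each $j_i$ is less than $j$, as otherwise $\cT'=\cT$. Writing $x(\cdot)$ for weight, we have
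\begin{equation}\label{eq:comp}
r^{-j_i}n^{j_i-1}e^{-x(F_i)}\le\frac1{rK}.
\end{equation}
For $j_i=0$ this holds because $n\ge rK$. For $j_i=1$ it holds because an edge at $R$ weighs at least $\log K$. For $j_i\ge2$, the slack condition and $\log(n/r)\le L+3\log L$ give
\[
x(F_i)\ge(j_i-1)L+L^{3/4}-\sqrt L\ge(j_i-1)\log(n/r)+\log K .
\]

A subtree of $\cT$ is determined by its leaves, of which there are at most $j$. So there are $L^{O(jc)}$ choices of $F$ with $c$ components. Fix one, put $J=\sum_ij_i$, and contract each $F_i$ in $\cT'$. The result is a tree on $q=c+j-J$ special vertices, namely the $c$ components and $j-J$ further members of $R$. It consists of fewer than $2q$ paths between special vertices and branch points.

There are at most $r^{j-J}$ choices for the further members. Since $q\le2L^2$, there are $L^{O(q)}$ choices for the pattern of paths and for their endpoints in $F$. Integrating over the path lengths gives at most $L^{O(q)}n^{1-q}e^{\bar x-x(F)}$, where $\bar x=\max_I x_I$. Hence, by~\eqref{eq:comp},
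\[
\E Y_\cT\le r^jn^{1-j}e^{\bar x}\sum_{c\ge1}L^{O(jc)}(rK)^{-c}\le e^{O(L^{1/3})}/K=o(1).
\]

\emph{Conclusion.} We follow the proof of Janson's inequality~\cite{Ja90}, using the Mecke formula and the Harris inequality for Poisson processes~\cite{LP}. Let $\Psi(t)=\E e^{-tX}$, and let $\mu(d\cT)$ be the intensity measure of counted trees. Then
\[
-\Psi'(t)=\int\E e^{-t(1+X+Y_\cT)}\,\mu(d\cT).
\]
Both $X$ and $Y_\cT$ are increasing in the process. Put $\eps=\sup_\cT\E Y_\cT$. The Harris and Jensen inequalities give
\[
\mu e^{-t(1+\eps)}\le-\Psi'(t)/\Psi(t)\le\mu e^{-t}.
\]
Integrating over $t>0$ yields $\mu/(1+\eps)\le-\log\prob(X=0)\le\mu$.
\end{proof}

The failure probability in Lemma~\ref{lem:good} is small enough for a union bound over all terminal sets. Put
\[
a(r)=\log(n/r)-2\log L+\log z_* .
\]
By~\eqref{eq:casym}, $b(m)=\sum_{r=1}^{m-1}a(r)+O(\log L+\log m)$.

\begin{lemma}\label{lem:block}
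W.h.p.\ the following holds for all disjoint $H,R\subset V$ with $|H|=h\le r=|R|\le m$ and $H\cup R$ separated, and for all $1\le i\le\min(r,L^{1/5}-1)$. There are $u\in H$ and $I\subset R$, with $|I|=i$, such that
\[
w(I\cup\{u\})\le\sum_{r'=r-i+1}^ra(r')+\sum_{v\in I\cup\{u\}}\tau_v+O(\log L).
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
Explore $H\cup R$. Apply Lemma~\ref{lem:good} to the $h\binom ri$ sets $I\cup\{u\}$, with the common threshold
\[
b(i+1)-\log\binom ri+6\log L=\sum_{r'=r-i+1}^ra(r')+O(\log L)=iL+O(i\log L).
\]
The failure probability is $\exp(-(1+o(1))hL^6)\le\exp(-mL^3/2)$. There are at most $L(en/m)^{2m}=e^{O(mL)}$ choices of $(H,R,i)$. Now use (E1) and~\eqref{eq:wN}.
\end{proof}

\paragraph{The upper bound in~\eqref{eq:goal} when $m>L^{1/5}$.}
Given $S=V_k\cup I$, choose $v_0\in I$. We connect $S$ in three stages. All error terms are uniform in $S$.

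\textbf{Stage 1: hubs.} If $m\le L^3$, let $H$ consist of one fast vertex, joined to $v_0$ at cost at most $L+4\log L$. If $m>L^3$, let $H\subset V_{2h}$ be the set from Lemma~\ref{lem:delay}(iv), and connect $V_{2h}\cup\{v_0\}$ at cost $o_p(m)$.

\textbf{Stage 2: separation.} Scan $S\setminus\{v_0\}$ in increasing order of $\rho_v$, building a set $R$. Put $v$ in $R$ if $B_v$ misses the balls of $H$ and of the current $R$. Otherwise join $v$ to some $u\in H\cup R$ whose ball it meets, at cost at most $\rho_u+\rho_v$.

If $\rho_u\le0.9L$, this cost is at most $\tau_v+\log K+0.9L$, which is less than $\tau_v+a(r)$ for every $r\le m$. If $\rho_u>0.9L$, then $u$ is not a hub, so $\rho_v\ge\rho_u$ and the pair is bad. Bad pairs cost $o_p(m)$ in total, by Lemma~\ref{lem:delay}(ii).

\textbf{Stage 3: blocks.} While $|R|\ge h$, apply Lemma~\ref{lem:block} with $i$ as large as allowed. Join the resulting block to its hub, and remove the block from $R$. There are $O(m/L^{1/5})$ blocks, and the hubs are fast, so the terms $\tau_u+O(\log L)$ sum to $o(m)$. Fewer than $h$ vertices remain, and none remain if $m\le L^3$. Join them directly to $V_{2h}$, at cost $o_p(m)$.

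Apart from a total of $L+o_p(m)$, each $v\in S\setminus\{v_0\}$ has been charged at most $\tau_v+a(r)\ge0$, with a different $r\in\{1,\dots,m-1\}$ for each $v$. Thus
\[
w(S)\le b(m)+\sum_{v\in S\setminus\{v_0\}}\tau_v+L+o_p(m)\le b(m)+M+o_p(m),
\]
by Lemma~\ref{lem:delay}(i). \qed

\medskip
For small $m$ we cannot afford to lose $\log L$, so we weight the union bound by the delays. For $-\infty\le y_0<\infty$, define the finite quantity
\[
\omega(y_0)=\sup_{y\ge y_0}2\exp(3y/2-e^y/2).
\]

\begin{lemma}\label{lem:small}
Suppose that $m\le L^{1/5}$.
\begin{enumerate}[(i)]
\item W.h.p.\ every $m$-set $S$ that is not separated satisfies $w(S)\le b(m)+\sum_{v\in S}\tau_v-L/20$.
\item Fix $S=V_k\cup I$, numbers $x,y_0,s_0$, and numbers $s_v\le\log n$ for $v\in I$. Consider the event that $S$ is separated, $w(S)>b(m)+l\log n+x$, and
\[
\sum_{v\in S}\tau_v\le l\log n+x-y_0,\qquad\sum_{v\in V_k}\tau_v\le s_0,\qquad X_v\le\log n+s_v\quad(v\in I).
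\]
For large $n$ and an absolute constant $C_0$, its probability is at most
\[
n^{-2m}+\omega(y_0)\,e^{3(s_0-x)/2}\prod_{v\in I}\frac{C_0e^{s_v/2}}{n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\log n=L+O(\log L)$ and $b(m)=(m-1)L+O(m\log L)$.

(i) By Lemma~\ref{lem:delay}(ii), w.h.p.\ there are no bad pairs. Apply Stage 2 to all of $S$, with no hubs. This produces a separated proper subset $R$, and each other vertex $v$ costs at most $\tau_v+\log K+0.9L$. Lemma~\ref{lem:block}, with one member of $R$ as the hub, gives
\[
w(R)\le(|R|-1)L+\sum_{v\in R}\tau_v+o(L).
\]
This also holds when $|R|=1$, as $\tau_v\ge-\log K$. Since $m\log K=o(L)$, the claim follows.

(ii) Explore $S$. For every real $y$, the conditional probability that $w(S)>b(m)+\sum_S\tau_v'+y$ is at most
\[
2\exp(-e^y/2)+n^{-2m}.
\]
This is trivial for $y<0$. It follows from Lemma~\ref{lem:good} for $0\le y\le L^{1/4}$, and by monotonicity for larger $y$. Take $y=l\log n+x-\sum_S\tau_v'$. On the event in question $y\ge y_0$, so the first term is at most
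\[
\omega(y_0)e^{-3y/2}\le\omega(y_0)\,e^{3(s_0-x)/2}\prod_{v\in I}e^{3(\tau_v'-\log n)/2}.
\]
By (E2), $X_v'$ has density at most $2e^{-t}$ on $[0,2\log n]$, and is independent of $\tau_v'-X_v'$. The latter is a sum of independent exponentials with rates at least $(1-e^{-L/2})i$, for $2\le i<K$, minus $\log K$. Hence $\E e^{3(\tau_v'-X_v')/2}=O(1)$, and
\[
\E\bigl[e^{3(\tau_v'-\log n)/2};\,X_v'\le\log n+s_v\bigr]\le C_0e^{s_v/2}/n .
\]
Independence over $v$ and (E1) complete the proof.
\end{proof}

\paragraph{The upper bound in~\eqref{eq:goal} when $m\le L^{1/5}$ and $m\to\infty$.}
Fix $\eps>0$. W.h.p.\ we have $\sum_S\tau_v\le M+\eps m$ for all $S=V_k\cup I$, as well as $\sum_{V_k}\tau_v\le m$ and $\max_vX_v\le\log n+m$. Lemma~\ref{lem:small}(i) then deals with the sets that are not separated. For the others, apply Lemma~\ref{lem:small}(ii) with
\[
x=M+2\eps m-l\log n=O(m^2),\qquad y_0=\eps m,\qquad s_0=s_v=m .
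\]
Summing over $I$ gives
\[
\prob(W>b(m)+M+2\eps m)\le o(1)+\omega(\eps m)e^{O(m^2)}=o(1).
\]
This completes the upper bound. \qed

\subsection{Lower Bound}

Assume throughout this subsection that $m\to\infty$. We first bound the part of the tree that lies away from the terminals. The plain first moment does not give the right constant. It does so once we know that nearly optimal trees have little shortfall and spill.

\begin{lemma}\label{lem:lower}
In the setting of Lemma~\ref{lem:first}, suppose that $\kappa$ is fixed and $\eta=O(e^{-L})$. Write $w^*$ for weight in that graph, and let $S$ be a fixed set of $m$ vertices. For each $\eps>0$, w.h.p.
\[
w^*(S)>x_0:=b(m)-m\log\kappa-\eps m .
\]
\end{lemma}

\begin{proof}
We first show that w.h.p.\ every subgraph $F$ satisfies
\begin{equation}\label{eq:forest}
w^*(F)\ge L\rank(F)-4m\log L,
\end{equation}
where the marked points are the vertices of $S$. It suffices to consider vertex-disjoint unions of $A$-trees, where $A$ runs over the parts of a partition of $S$.

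Put $\theta=1+2/L$. By Lemma~\ref{lem:first}, for $|A|=j$ the expected sum of $e^{-\theta w^*(\cT)}$ over $A$-trees $\cT$ is at most $j!\,n^{1-j}(C_1L^2)^j$, where $C_1$ depends only on $\kappa$. Therefore
\[
\E\sum_Fe^{L\rank(F)-\theta w^*(F)}\le(C_1L^2)^m\sum_{\text{partitions}}\ \prod_A|A|!\,m^{1-|A|}.
\]
The last sum equals $m!\,m^{-m}[t^m]\exp(mt/(1-t))$. Evaluating the series at $t=1/2$ bounds it by $(2e)^m$. By Markov's inequality, w.h.p.\ $\theta w^*(F)\ge L\rank(F)-3m\log L$ for all $F$. This implies~\eqref{eq:forest}.

Now take an $S$-tree of weight at most $x_0\le(m-1)L+O(m)$, and put $s_e=x_e/L$. Lemma~\ref{lem:shape}(i) and~\eqref{eq:forest} give $D_-=o(m)$. Then~\eqref{eq:balance} gives $D_+=o(m)$. So, for any fixed small $\alpha>0$, it suffices to rule out trees of weight at most $x_0$ with $D^\circ\le\alpha^2m$.

We count these trees by Lemma~\ref{lem:first}. Integrating first over the root arc bounds the exponential factors by $(\kappa+1)e^{(1+\eta)x_0}$. Each of the other $2m-4$ arcs then carries the measure $\kappa\delta_0+L\,ds$. Spread each atom uniformly over $[0,\alpha^2]$. By Lemma~\ref{lem:shape}(i), this increases $D^\circ$ by at most $2\alpha^2m$. By Lemma~\ref{lem:shape}(iii), the expected number of trees is therefore at most
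\[
(\kappa(1+\eta))^mn^{1-m}(\kappa+1)e^{(1+\eta)x_0}\,(L+\kappa\alpha^{-2})^{2m-4}\,e^{3\alpha m}\cdot4\,(m-1)!\,z_\alpha^{1-m}.
\]
By~\eqref{eq:casym}, this is $\exp(-\eps m+O(\alpha)m+o(m))$. It tends to zero if $\alpha$ is small enough.
\end{proof}

\paragraph{The lower bound in~\eqref{eq:goal}.}
Fix $\eps\in(0,1/2)$ and integers $C,\kappa\ge2$. Put $p=Cm$ and $t=\log(n/p)-\eps$, and let
\[
P=\{v\notin V_k:X_v>t\}.
\]
The first two moments show that $|P|=(e^\eps+o_p(1))p$, so w.h.p.\ $p\le|P|\le2p$. Given $P$, the edges touching $P$ are independent, each being $t$ plus an exponential of mean $n$. They are also independent of the graph on $V\setminus P$.

Form $G^+$ by adding to $G$ a set of $2p$ new vertices. Give all edges at these vertices fresh weights with the same shifted law. On the event $p\le|P|\le2p$, replace $P$ by the first $|P|$ new vertices. This gives a subgraph of $G^+$ with the same law as $G$ on that event, up to relabelling outside $V_k$. Deleting vertices can only increase Steiner weights. So it is enough to bound from below the Steiner weight $w^+(S)$ in $G^+$, for some $S=V_k\cup I$ with $I$ among the first $p$ new vertices.

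Explore $V_k$ and all the new vertices in $G^+$, now with balls of size $\kappa$. Property (E3) still holds. As in (E2),
\[
\rho_v'\ge t\,\mathbf 1\{v\text{ is new}\}+Z_v,
\]
where the $Z_v$ are independent maxima of $\kappa-1$ standard exponentials. Let $I$ consist of the $l$ vertices with the largest $Z_v$ among the first $p$ new ones.

Contract each ball to a vertex of mass $\kappa$, give the other vertices mass one, and use the weights $T_e^*$, keeping the lightest of parallel edges. Given the exploration, this is a graph as in Lemma~\ref{lem:first}, with $\eta=O(e^{-L})$. So Lemma~\ref{lem:lower} applies to $w^*(S)$.

Let $\cT$ be the optimal tree for $S$ in $G^+$. We may assume that its weight is at most $3mL$, as otherwise we are done. For $v\in S$, follow a path in $\cT$ from $v$ until it first leaves $B_v'$, along an edge $e$ say. If $e$ leads to $U$, then $\theta_e$ and the weight of the path inside $B_v'$ sum to at least $\rho_v'$. These contributions are disjoint for different $v$, and are not counted in $w^*(S)$.

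Otherwise $e$ joins two balls. The number of edges of $\cT$ that join two balls is at most
\[
\#\{e\text{ joining two balls}:T_e^*\le L^3\}+3m/L^2=O_p(m^2L^3/n)+3m/L^2=o_p(m/L).
\]
Consequently
\[
w^+(S)\ge w^*(S)+\sum_{v\in S}\min(\rho_v',2L)-o_p(m).
\]
Since $t\le L$ and $\sum_v(Z_v-L)_+=o_p(m)$, Lemma~\ref{lem:lower} gives, w.h.p.,
\begin{equation}\label{eq:lowfinal}
w^+(S)\ge b(m)+lt+\sum_{v\in S}(Z_v-\log\kappa)-2\eps m .
\end{equation}

As $\kappa\to\infty$, $Z_v-\log\kappa$ converges to a standard Gumbel variable, and is uniformly integrable. For large $\kappa$, the vertices of $V_k$ therefore contribute at least $\gamma k-\eps m$ to the sum, w.h.p.

Suppose that $\phi>0$. The mean of a Gumbel variable over its top $q$-quantile is $\log(1/q)+1+o(1)$ as $q\to0$. Choose first $C$ and then $\kappa$ large. By the law of large numbers, $I$ contributes at least $l(\log(C/\phi)+1)-\eps m$, w.h.p. Also
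\[
lt+l\bigl(\log(C/\phi)+1\bigr)=l\log(n/l)+l-\eps l+o(m).
\]
If instead $\phi=0$, then $I$ contributes at least $-l\log\kappa=o(m)$, and $lt=l\log(n/l)+l+o(m)$.

In both cases~\eqref{eq:lowfinal} is at least $b(m)+M-6\eps m$ w.h.p. This completes the proof of Theorem~\ref{thm:grow}. \qed

\subsection{Theorem \ref{thm:law}}

Fix $k$ and $l$. The case $m=2$ is in~\cite{Ja99,BH}, so let $m\ge3$. Since $\log L=\log\log n+o(1)$, we must show that
\[
W-b(m)-l\log n\stackrel d\to\Xi_{k,l}.
\]
We return to balls of size $K$, and begin with the joint law of the Steiner weights of finitely many sets.

\begin{lemma}\label{lem:joint}
Fix $p\ge m$. Jointly over the $m$-subsets $A$ of $V_p$,
\[
w(A)-b(m)\stackrel d\to\sum_{v\in A}\Lambda_v-\Lambda_A ,
\]
where all the variables on the right are independent standard Gumbel variables. W.h.p.\ the optimal tree for each $A$ has leaf set $A$ and avoids $V_p\setminus A$.
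\end{lemma}

\begin{proof}
Explore $V_p$, which is w.h.p.\ separated by (E4). By (E2) and Lemma~\ref{lem:good}, the variables $\tau_v$ and $b(m)-N_A$ converge jointly to independent standard Gumbel variables. It suffices to prove that equality holds in~\eqref{eq:wN} w.h.p.

Let $\cT$ be the optimal tree for $A$. By~\eqref{eq:wN}, its weight is at most $b(m)+O_p(1)$. Theorem~\ref{thm:BGRS}, applied to the subsets of $A$, shows that its normalised arc lengths have slack at least $-o_p(1)$.

Apply Lemma~\ref{lem:first} with $\kappa=1$ and $\eta=0$. For fixed $x$, the expected number of $A$-trees of weight at most $b(m)+x$ is $O(e^x)$. Those with an arc of length zero contribute $O(e^x/L)$. Those with more than $L^2$ edges contribute $o(1)$, by the Poisson tail used in Lemma~\ref{lem:good}. The set $\{|\slack|\le\eps\}$ lies in finitely many slabs of width $O(\eps)$, so the remaining trees with $|\slack|\le\eps$ contribute $O(\eps e^x)$.

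Hence $w(A)=b(m)+O_p(1)$. Moreover, outside an event whose limiting probability tends to zero with $\eps$, the tree $\cT$ has at most $L^2$ edges and slack at least $\eps$. In particular, its leaf set is $A$, its degrees are at most three, and each arc is longer than every $\rho_v$ with $v\in V_p$.

By optimality, the arc at $v\in A$ is a shortest path from $v$ to the rest of $\cT$. It therefore leaves $B_v$ exactly once, and the rest of $\cT$ avoids $B_v$. For $v\in V_p\setminus A$, Theorem~\ref{thm:BGRS} gives, w.h.p.,
\[
d(v,\cT)\ge w(A\cup\{v\})-w(A)\ge L/2>\rho_v .
\]
So $\cT$ avoids $B_v$ for these $v$ too. Thus $\cT$ gives a tree in $\widehat G$ in which the arc at each $v\in A$ is shortened by $\tau_v=O_p(1)$. This tree is good w.h.p., and so $N_A\le w(A)-\sum_A\tau_v$.
\end{proof}

Fix $C>0$, and put $t=\log n-C$ and $P=\{v\notin V_k:X_v>t\}$. Define
\[
W^C=\max_{I\subset P,\ |I|=l}w(V_k\cup I)-b(m)-l\log n,
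\]
with $\max\emptyset=-\infty$. We find the limit of $W^C$, and then let $C\to\infty$.

The probability that $q$ given vertices outside $V_k$ lie in $P$ is $(1+o(1))(e^C/n)^q$. Conditioning on this event adds $t$ to every edge touching them, in an unconditioned copy of $G$. Write $w^\circ$ for Steiner weights in that copy. For each $l$-subset $I$ of the $q$ vertices, w.h.p.
\begin{equation}\label{eq:shift}
w(V_k\cup I)=w^\circ(V_k\cup I)+lt .
\end{equation}
Indeed, by Lemma~\ref{lem:joint} the optimal tree for $w^\circ$ has exactly $l$ shifted edges. Conversely, a tree containing $I$ and some other vertex has at least $l$ shifted edges, as one sees by rooting it at that vertex. A tree with vertex set exactly $I$ is too heavy, since w.h.p.\ all edges inside $I$ weigh more than $L^2$.

Let $\Xi^{C,p}$ be defined like $\Xi_{k,l}$, but with the points $Y_i$ replaced by $p$ independent copies of $\Lambda_1-C$. Expand the indicator that $P$ has no further members by inclusion--exclusion. The Bonferroni inequalities, \eqref{eq:shift} and Lemma~\ref{lem:joint} give
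\[
\prob(|P|=p,\ W^C\le x)\to\sum_{i\ge0}\frac{(-1)^ie^{C(p+i)}}{p!\,i!}\,\prob(\Xi^{C,p}\le x)=e^{-e^C}\frac{e^{Cp}}{p!}\,\prob(\Xi^{C,p}\le x).
\]
Summing over $p$, we get $\prob(W^C\le x)\to\prob(\Xi^C\le x)$ for every real $x$. Here $\Xi^C$ is defined like $\Xi_{k,l}$ from a Poisson process of intensity
\[
e^{-y}\exp(-e^{-y-C})\,dy .
\]
These processes can be realised as thinnings of $(Y_i)$ that increase to the whole process as $C\to\infty$. Hence $\Xi^C\uparrow\Xi_{k,l}$ almost surely.

The limit is finite. For each $y$, the expected sum of $\exp\bigl(\frac32(\sum_{i\in I}Y_i-\Lambda_I)\bigr)$, over the $l$-sets $I$ whose points are all at most $y$, is bounded by
\[
\Bigl(\int_{-\infty}^ye^{u/2}\,du\Bigr)^l\,\E e^{-3\Lambda_1/2}<\infty,
\]
and $Y_1$ is almost surely finite.

It remains to rule out the sets $I\not\subset P$. Fix $x$ and $\eps>0$. By (E2), there is an $s$ such that, for large $n$ and with probability at least $1-\eps$,
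\[
\sum_{v\in V_k}\tau_v\le s,\qquad\max_v\tau_v\le\log n+s,\qquad\max_vX_v\le\log n+s .
\]
On this event, Lemma~\ref{lem:small}(i) shows that w.h.p.\ no set $V_k\cup I$ that fails to be separated has weight above $b(m)+l\log n+x$. If $I\not\subset P$, then some $v\in I$ has $X_v\le\log n-C$. Apply Lemma~\ref{lem:small}(ii) with $y_0=-\infty$, with $s_v=-C$ for this vertex, and with $s_0$ and the other $s_v$ equal to $s$. Summing over $I$ and the choice of vertex gives
\[
0\le\prob(W^C\le x)-\prob\bigl(W-b(m)-l\log n\le x\bigr)\le\eps+C_2e^{-C/2}+o(1),
\]
where $C_2$ depends on $k,l,x,s$ but not on $C$. Letting $n\to\infty$, then $C\to\infty$, and finally $\eps\to0$ proves Theorem~\ref{thm:law}. \qed

\end{document}
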